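\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\suff}{\mathrm{suff}}
\newcommand{\maxp}{\mathrm{mp}}
\newcommand{\flad}{\mathrm{FLAd}}
\newcommand{\lut}{\mathrm{LUT}^1}
\newcommand{\fm}{\mathrm{F}}
\newcommand{\fu}{\mathrm{F}_u}

\title[The monogenic free left adequate monoid]{Short proofs for the identities and growth of the monogenic free left adequate monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adequate, identities, growth, partitions, monoid. \\
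\indent \emph{MSC(2020)}: 20M05 (Primary), 20M07, 08B20, 05A17}

\begin{document}
\begin{abstract}
Aird and Heath classified the enriched identities of the monogenic free left adequate monoid and showed that its spheres are counted by integer partitions. We give short proofs of both theorems.

To each occurrence of a variable in a term we attach a pair of vectors, and we show that an identity holds exactly when its two sides have the same extremal pairs. This criterion applies to arbitrary terms, and for non-nested terms it translates into the conditions of Aird and Heath. The growth formula follows by reading the branches of a tree as the diagonal hooks of a partition.
\end{abstract}
\maketitle

\section{Introduction}

\textit{Left adequate} monoids, introduced by Fountain \cite{FOU}, generalise inverse monoids and carry a natural unary operation $m \mapsto m^+$. In the spirit of Munn's description of free inverse monoids \cite{MUN}, Kambites \cite{KAM,KAM2} realised the free left adequate monoids as monoids of birooted trees modulo retraction. The one of rank $1$, denoted $\flad(a)$, is also a free left \textit{$h$-adequate} monoid, and so is covered by the descriptions of Fountain \cite{FOU5} and Heath \cite{HEA}.

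Aird and Heath \cite{AH} determined which identities $\flad(a)$ satisfies as a unary monoid \cite[Theorem~5.7]{AH}. Their proof, the only earlier one known to us, shows sufficiency by an induction along the trunk of a tree. It tracks which branches survive retraction, and treats separately the branches created by a letter $x$ and those created by a factor $w^+$. They also counted the elements of each length \cite[Theorem~4.9]{AH}, by three inductions involving partitions into distinct parts.

Here we reprove the classification in full (Theorem~\ref{thm:main}). We first observe that an element of $\flad(a)$ is determined by a down-set in $\N^2$. The contribution to this down-set of an occurrence of a variable is then given by a single monotone formula, \eqref{eq:mark} below, wherever in the term the occurrence lies. Sufficiency is the monotonicity of that formula, and necessity is one instance of it. No induction along the trunk is needed, and no retraction is examined after Section~\ref{sec:props}. The same description gives a bijective proof of the growth formula (Theorem~\ref{thm:growth}). We do not revisit the two-sided results of \cite{AH}.

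The only fact about $\flad(a)$ that we assume is Kambites' description, but several ideas are borrowed. The normal form that we call a comb appears in \cite[Proposition~4.5]{AH}, and goes back in algebraic form to \cite{FOU5}. The tie-breaking in Lemma~\ref{lem:refine} is that of \cite[Lemma~5.5]{AH}, and our test substitution is the one used there for condition (iii). Deciding identities by extremal content vectors is familiar from tropical matrix monoids \cite{DJK,JT}.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:props} describes the elements of $\flad(a)$. Growth is treated in Section~\ref{sec:growth}. Identities are treated in Section~\ref{sec:identities}, which does not depend on Section~\ref{sec:growth}.

\section{Preliminaries}\label{sec:prelims}

We write $\N = \{0,1,2,\dots\}$. Vectors, and pairs of vectors, are always ordered componentwise.

\subsection{Free structures}

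A \textit{unary monoid} is a monoid with an additional unary operation ${}^+$. We write $\fm(\Sigma)$ and $\fu(\Sigma)$ for the free monoid and the free unary monoid on $\Sigma$, and call their elements \textit{words} and \textit{terms} respectively. The empty word is $\varepsilon$. For terms $u$ and $v$, a unary monoid $M$ \textit{satisfies} the (\textit{enriched}) \textit{identity} $u \approx v$ if $\phi(u) = \phi(v)$ for every unary monoid morphism $\phi \colon \fu(\Sigma) \to M$. Only the letters of $u$ and $v$ matter, so we take $\Sigma$ to be finite.

\subsection{Trees}

A \textit{left $X$-tree} is a finite tree with a \textit{start} vertex and an \textit{end} vertex, whose edges are labelled by $X$ and directed away from the start. Its \textit{trunk} is the path from start to end. A \textit{morphism} of such trees is a directed graph morphism preserving labels, start and end. An idempotent endomorphism is a \textit{retraction}, and its image is a \textit{retract}. A tree with no proper retract is \textit{retract-free}.

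Up to isomorphism, the left $X$-trees form a unary monoid $\lut(X)$. The product of $S$ and $T$ identifies the end of $S$ with the start of $T$, and $T^+$ is $T$ with its end moved to its start. A letter $x \in X$ is identified with the tree consisting of one trunk edge labelled $x$. The reader may take the following as the definition of the free left adequate monoid $\flad(X)$.

\begin{theorem}[Kambites \cite{KAM,KAM2}]\label{thm:kam}
Up to isomorphism, each left $X$-tree $T$ has exactly one retract-free retract $\ol{T}$. The relation $\ol{S} = \ol{T}$ is a congruence on the unary monoid $\lut(X)$, and the quotient is $\flad(X)$.
\end{theorem}

\subsection{Partitions}\label{sec:partitions}

Let $P(n)$ count the partitions of $n$, and $P(n,k)$ those with exactly $k$ parts. If a partition $\lambda$ has conjugate $\lambda'$ and its Young diagram has $r$ diagonal cells, its \textit{Frobenius coordinates} are $\alpha_j = \lambda_j - j$ and $\beta_j = \lambda'_j - j$ for $1 \leq j \leq r$. They give a bijection between partitions and pairs of strictly decreasing sequences in $\N$ of a common length $r \geq 0$ \cite[Section~I.1]{MAC}. The size of $\lambda$ is $\sum_j (\alpha_j + \beta_j + 1)$, and a non-empty $\lambda$ has $\beta_1 + 1$ parts.

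\section{Properties of the monogenic free left adequate monoid}\label{sec:props}

Let $T$ be a left $a$-tree with trunk vertices $v_0, \dots, v_k$. The \textit{mark} of a vertex is $(i,d)$ if the path to it from the start has $d$ edges, of which $i$ are trunk edges. We call $d$ its \textit{depth}. The \textit{diagram} of $T$ is
\[ D(T) = \{ q \in \N^2 \colon q \leq m \text{ for some mark } m \text{ of } T \}. \]
We call $T$ a \textit{comb} if it consists of its trunk and $r \geq 0$ further paths, its \textit{branches}, where the $j$th branch leaves the trunk at $v_{i_j}$, ends at depth $d_j$, and
\begin{equation}\label{eq:comb}
0 \leq i_1 < \dots < i_r \leq k < d_r < \dots < d_1.
\end{equation}

\begin{proposition}\label{prop:diagram}
The retract-free left $a$-trees are exactly the combs. Left $a$-trees $S$ and $T$ represent the same element of $\flad(a)$ if and only if $D(S) = D(T)$.
\end{proposition}
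\begin{proof}
A morphism preserves depth and maps trunk onto trunk, so it cannot decrease a mark. As a retract is also a subtree containing the trunk, passing to a retract does not change the diagram.

The end of $T$ has mark $(k,k)$, and $k$ is the largest first coordinate in $D(T)$. So the maximal points of $D(T)$ other than $(k,k)$, being pairwise incomparable, may be listed as $(i_1,d_1), \dots, (i_r,d_r)$ with \eqref{eq:comb} holding. Choose a vertex with each of these marks, and let $C$ be the union of the trunk and the paths to these vertices. Then $C$ is a comb whose isomorphism type depends only on $D(T)$, and $C = T$ if $T$ is a comb.

Let $L_i$ be a longest directed path in $C$ beginning at $v_i$. By \eqref{eq:comb}, $L_{i_j}$ is the $j$th branch. Every mark $(i,d)$ of $T$ lies below $(k,k)$ or some $(i_j,d_j)$, so $L_i$ has a vertex of depth $d$. Send all vertices with mark $(i,d)$ to that vertex. This map fixes $C$ pointwise. It preserves edges, since a non-trunk edge leads from a mark $(i,d)$ to the mark $(i,d+1)$. Hence $C$ is a retract of $T$.

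Any retract of $C$ has diagram $D(T)$, so by the same construction it contains a copy of $C$. Thus $C$ is retract-free and $\ol{T} = C$. Both statements follow.
\end{proof}

We may therefore speak of the diagram of an element of $\flad(a)$, and compute it from any tree representing that element.

\section{Growth of the monogenic free left adequate monoid}\label{sec:growth}

The \textit{length} of an element of $\flad(a)$ is the least number of occurrences of $a$ in a term representing it. A term with $n$ occurrences gives a tree with $n$ edges, and retraction adds none. Conversely, a comb with $n$ edges is given by a term $(a^{n_0})^+ a (a^{n_1})^+ \cdots a (a^{n_k})^+$ with $n$ occurrences. So the set $S_L(n)$ of elements of length $n$ is the set of combs with $n$ edges. Let $S_L(n,k)$ consist of those with $k$ trunk edges.

\begin{theorem}[{\cite[Theorem~4.9, Corollary~4.10]{AH}}]\label{thm:growth}
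We have $|S_L(n,k)| = P(n+1,k+1)$ whenever $0 \leq k \leq n$. Consequently $|S_L(n)| = P(n+1)$.
\end{theorem}
\begin{proof}
Put $\alpha_j = d_j - k - 1$ and $\beta_j = k - i_j$. Then \eqref{eq:comb} says precisely that $\alpha$ and $\beta$ are the Frobenius coordinates of a partition with at most $k+1$ parts. The $j$th branch has $d_j - i_j = \alpha_j + \beta_j + 1$ edges. So $S_L(n,k)$ is in bijection with the partitions of $n-k$ into at most $k+1$ parts. Adjoining a first column of height $k+1$ turns these bijectively into the partitions of $n+1$ into exactly $k+1$ parts. Summing over $k$ gives the second statement.
\end{proof}

Since $\log P(n) \sim \pi\sqrt{2n/3}$ \cite{HAR}, the growth of $\flad(a)$ is intermediate.

\section{Identities of the monogenic free left adequate monoid}\label{sec:identities}

We first give a criterion for arbitrary identities, and then translate it into the language of \cite{AH}.

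\subsection{Essential pairs}

The \textit{content} $c(w) \in \N^\Sigma$ of a word $w$ records the number of occurrences of each letter. The content of a path is that of its label. For a term $u$, let $\Gamma(u)$ be its value in $\lut(\Sigma)$, with no retraction performed. The \textit{pair} of an edge $e$ of $\Gamma(u)$ is $(b,t)$, where
\begin{itemize}
\item $t$ is the content of the path from the start up to and including $e$;
\item $b$ is the content of the part of this path which lies in the trunk.
\end{itemize}
Thus $b = t$ if $e$ is a trunk edge, while $b + c(x) \leq t$ if $e$ is a non-trunk edge labelled $x$. Let $O_u(x)$ be the set of pairs of the edges labelled $x$.

A \textit{weight} is an additive map $\rho \colon \N^\Sigma \to \N$. Writing $\rho(w) = \rho(c(w))$ identifies weights with morphisms $\fm(\Sigma) \to \N$. For a pair we write $\rho(b,t) = (\rho(b),\rho(t)) \in \N^2$. A weight is \textit{positive} if it is non-zero on every letter.

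We call $\pi \in O_u(x)$ \textit{essential} if there is a positive weight $\rho$, a \textit{witness}, such that $\rho(\pi) \leq \rho(\pi')$ for no $\pi' \in O_u(x)$ other than $\pi$. Let $E_u(x)$ be the set of essential pairs in $O_u(x)$.

\begin{lemma}\label{lem:refine}
Let $\rho$ be a weight and let $V \subseteq \N^\Sigma$ be finite. There is a positive weight $\zeta$, injective on $V$, such that $\zeta(f) \leq \zeta(g)$ implies $\rho(f) \leq \rho(g)$ for all $f,g \in V$.
\end{lemma}
\begin{proof}
Let $\eta$ send the letters to distinct powers of an integer $L \geq 2$ larger than every entry of every vector in $V$. Then $\eta$ is positive and injective on $V$. Take $\zeta = M\rho + \eta$, where $M$ exceeds all values of $\eta$ on $V$. For $f \in V$, division of $\zeta(f)$ by $M$ gives quotient $\rho(f)$ and remainder $\eta(f)$, and both claims follow.
\end{proof}

We call $\zeta$ a \textit{refinement} of $\rho$. The set $V$ is always understood to consist of the finitely many vectors under discussion.

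\begin{lemma}\label{lem:dominate}
For every weight $\rho$ and every $\pi \in O_u(x)$, some $\pi' \in E_u(x)$ has $\rho(\pi) \leq \rho(\pi')$.
\end{lemma}
\begin{proof}
Refine $\rho$ to $\zeta$, and choose $\pi' \in O_u(x)$ such that $\zeta(\pi')$ is a maximal point of $\zeta(O_u(x))$ above $\zeta(\pi)$. Then $\rho(\pi) \leq \rho(\pi')$, and by injectivity $\zeta$ is a witness for $\pi'$.
\end{proof}

\begin{theorem}\label{thm:pairs}
For $u,v \in \fu(\Sigma)$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\flad(a)$ satisfies $u \approx v$;
\item $E_u(x) = E_v(x)$ for all $x \in \Sigma$;
\item $E_u(x) \subseteq O_v(x)$ and $E_v(x) \subseteq O_u(x)$ for all $x \in \Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\phi \colon \fu(\Sigma) \to \flad(a)$ be a morphism. For each letter $x$, choose a tree $T_x$ representing $\phi(x)$, and let $\rho$ be the weight sending $x$ to the trunk length of $T_x$. Replacing every edge labelled $x$ by a copy of $T_x$, for all $x$, commutes with both operations on trees. So by Theorem~\ref{thm:kam} it turns $\Gamma(u)$ into a tree representing $\phi(u)$.

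Consider the copy of $T_x$ replacing an edge $e$ with pair $(b,t)$. It begins at depth $\rho(t) - \rho(x)$, and a vertex with mark $(i,d)$ in $T_x$ acquires the mark
\begin{equation}\label{eq:mark}
\bigl(\, \min\{\rho(b),\ \rho(t) - \rho(x) + i\},\ \ \rho(t) - \rho(x) + d \,\bigr).
\end{equation}
Indeed, if $e$ is a trunk edge then the first coordinate is $\rho(t) - \rho(x) + i$, which is at most $\rho(t) = \rho(b)$. Otherwise it is $\rho(b)$, which is at most $\rho(t) - \rho(x)$.

(3)$\Rightarrow$(1). The diagram $D(\phi(u))$ is the down-set generated by $(0,0)$ and the points \eqref{eq:mark}. By Lemma~\ref{lem:dominate} and (3), each $(b,t) \in O_u(x)$ has $\rho(b,t) \leq \rho(b',t')$ for some $(b',t') \in O_v(x)$. Since \eqref{eq:mark} is non-decreasing in $\rho(b)$ and $\rho(t)$, we get $D(\phi(u)) \subseteq D(\phi(v))$. The reverse inclusion is symmetric, so $\phi(u) = \phi(v)$ by Proposition~\ref{prop:diagram}.

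(1)$\Rightarrow$(2). Let $\pi \in E_u(x)$. Refine a witness for $\pi$ to a weight $\zeta$, taking for $V$ all vectors in the pairs of $\Gamma(u)$ and $\Gamma(v)$. Then $\zeta$ is still a witness. Choose $N$ larger than all values of $\zeta$ on $V$, and put
\[ T_x = a^{\zeta(x)}(a^N)^+, \qquad T_y = a^{\zeta(y)} \quad (y \neq x). \]
Let $\phi$ be the corresponding morphism. By \eqref{eq:mark}, the copy of $(a^N)^+$ arising from $(b,t) \in O_u(x)$ ends at a vertex with mark $(\zeta(b), \zeta(t) + N)$, and its other vertices have smaller marks. Every vertex outside these copies has depth less than $N$. So the maximal points of $D(\phi(u))$ with second coordinate at least $N$ are exactly the maximal points of $\zeta(O_u(x))$, translated by $(0,N)$. The same holds for $v$.

As $\phi(u) = \phi(v)$, the sets $\zeta(O_u(x))$ and $\zeta(O_v(x))$ have the same maximal points, and $\zeta(\pi)$ is one of them. By injectivity, $\pi$ lies in $O_v(x)$ and $\zeta$ is a witness for it there. Hence $E_u(x) \subseteq E_v(x)$, and equality follows by symmetry.

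(2)$\Rightarrow$(3) is immediate.
\end{proof}

\begin{example}
Let $u = (yyx)^+(zzx)^+(yz)^+$ and $v = (yyx)^+(zzx)^+(yzx)^+$. The sets of pairs agree, except that $O_v(x)$ also contains $(0,c(yzx))$. This is the average of $(0,c(yyx))$ and $(0,c(zzx))$, so it is not essential. Hence $\flad(a)$ satisfies $u \approx v$.
\end{example}

\subsection{Enriched identities}

We now recall the notation of \cite{AH}. Call $w^+$, for $w \in \fm(\Sigma)$, a \textit{bracket}, and say that it \textit{involves} the letters of $w$. A term $u$ is \textit{non-nested} if it is a word in letters and brackets, each regarded as a single symbol. For such $u$:
\begin{itemize}
\item $\supp(u)$ is the set of its symbols, and $\ol{u}$ is $u$ with its brackets deleted;
\item $|u|_y$ is the number of occurrences of the letter $y$ in $\ol{u}$, and $c(u) = c(\ol{u})$;
\item $\maxp_u(\sigma)$ is the prefix of $u$ ending at the last occurrence of the symbol $\sigma$;
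\item $\suff_u(x)$, for a letter $x \in \supp(u)$, is the suffix beginning at the last $x$;
\item $\suff_u(w^+)$, for $w^+ \in \supp(u)$, is the suffix beginning with the maximal run of consecutive brackets that contains the last $w^+$.
\end{itemize}
Let $w^+ \in \supp(u)$ involve $x$, and put $s = \suff_u(w^+)$. The set $R^u_{w,x}$ consists of the following terms $pk^+$, where $p,k \in \fm(\Sigma)$:
\begin{enumerate}[(R1)]
\item for each $k^+ \in \supp(s)$ involving $x$, the term $pk^+$ with $p = \ol{\maxp_s(k^+)}$, unless both $p = \varepsilon$ and $c(\maxp_k(x)) = c(\maxp_w(x))$;
\item the term $\ol{s}\,\varepsilon^+$, if $x \in \supp(s)$.
\end{enumerate}

The tree $\Gamma(u)$ is a trunk labelled $\ol{u}$, with a path labelled $w$ attached for each occurrence of a bracket $w^+$. The last trunk edge labelled $x$, and the last edge labelled $x$ in the last copy of $w^+$, have the respective pairs
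\begin{align*}
\tau_u(x) &= (b,\ b), & b &= c(u) - c(\suff_u(x)) + c(x), \\
\pi_u(w,x) &= (b,\ b + c(\maxp_w(x))), & b &= c(u) - c(\suff_u(w^+)).
\end{align*}
We call these the \textit{final} pairs of $O_u(x)$. Every pair in $O_u(x)$ lies below a final one.

\begin{lemma}\label{lem:final}
Let $u$ be non-nested.
\begin{enumerate}[(1)]
\item Every essential pair is final.
\item $\tau_u(x)$ is essential if and only if no bracket of $\suff_u(x)$ involves $x$.
\item $\pi_u(w,x)$ is essential if and only if there is a weight $\psi$ with $\psi(\maxp_w(x)) > \psi(\maxp_{pk}(x))$ for all $pk^+ \in R^u_{w,x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A positive weight $\rho$ is strictly order-preserving, and every pair lies below a final one. This proves (1), and shows that to test whether $\rho$ is a witness for a final pair $(b,t)$ it suffices to compare with the other final pairs $(b',t')$. The contents of the initial segments of the trunk form a chain, so $\rho(b) \leq \rho(b')$ if and only if $b \leq b'$. Call the other final pairs with $b \leq b'$ the \textit{rivals} of $(b,t)$. Then $\rho$ is a witness exactly when $\rho(t) > \rho(t')$ for every rival.

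(2) A rival of $\tau_u(x) = (b,b)$ has $t' \geq b' \geq b$, so $\tau_u(x)$ is essential exactly when it has no rival. Its rivals come from the brackets of $\suff_u(x)$ that involve $x$.

(3) Let $(b,t) = \pi_u(w,x)$ and $s = \suff_u(w^+)$. If the last $x$ of $u$ immediately precedes $s$ then $(b,b)$ is a rival, but we may ignore it since $\rho(t) > \rho(b)$. The remaining rivals come from symbols of $s$. A bracket $k^+$ of $s$ involving $x$ gives
\[ \pi_u(k,x) = \bigl(b + c(p),\ b + c(\maxp_{pk}(x))\bigr), \qquad p = \ol{\maxp_s(k^+)}, \]
which equals $(b,t)$ exactly in the case excluded in (R1). If $x \in \supp(s)$ we also have the rival $\tau_u(x)$, with second entry $b + c(\maxp_{\ol{s}}(x))$, corresponding to (R2). So the remaining rivals have as second entries exactly the vectors $b + c(\maxp_{pk}(x))$ with $pk^+ \in R^u_{w,x}$. As $t = b + c(\maxp_w(x))$, this proves (3) with `positive weight' in place of `weight'. Refinement preserves strict inequalities, so positivity may be dropped.
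\end{proof}

The classification now follows.

\begin{theorem}[{\cite[Theorem~5.7]{AH}}]\label{thm:main}
For non-nested terms $u$ and $v$ over $\Sigma$, the unary monoid $\flad(a)$ satisfies $u \approx v$ if and only if the following four conditions hold.
\begin{enumerate}[(i)]
\item $|u|_x = |v|_x$ for every $x \in \Sigma$.
\item For every letter $x \in \supp(u)$, either
\begin{enumerate}[(a)]
\item some $w^+ \in \supp(\suff_u(x))$ has $x \in \supp(w)$, or
\item $|\suff_u(x)|_y = |\suff_v(x)|_y$ for every $y \in \Sigma$.
\end{enumerate}
\item For every $w^+ \in \supp(u)$ and $x \in \supp(w)$, either
\begin{enumerate}[(a)]
\item each morphism $\psi \colon \fm(\Sigma) \to \N$ has $\psi(\maxp_w(x)) \leq \psi(\maxp_{pk}(x))$ for some $pk^+ \in R^u_{w,x}$, or
\item some $h^+ \in \supp(v)$ involving $x$ has $|\suff_u(w^+)|_y = |\suff_v(h^+)|_y$ and $|\maxp_w(x)|_y = |\maxp_h(x)|_y$ for every $y \in \Sigma$.
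\end{enumerate}
\item Condition (iii) holds with $u$ and $v$ interchanged.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) is necessary: send $x$ to $a$ and all other letters to $\varepsilon$, and compare trunk lengths. So we assume (i) throughout, that is, $c(u) = c(v)$. Then (iib) says that $\tau_u(x) = \tau_v(x)$, and (iiib) says that $\pi_u(w,x) = \pi_v(h,x)$ for some $h$. By Lemma~\ref{lem:final}, (iia) and (iiia) say that $\tau_u(x)$ and $\pi_u(w,x)$, respectively, are not essential. The two kinds of final pair $(b,t)$ are distinguished by whether $b = t$. So, as essential pairs are final, the conditions read as follows.
\begin{itemize}
\item (ii) and (iii): for all $x$, each pair in $E_u(x)$ is a final pair of $O_v(x)$.
\item (iv): for all $x$, each pair in $E_v(x)$ other than $\tau_v(x)$ is a final pair of $O_u(x)$.
\end{itemize}
If $u \approx v$ is satisfied then $E_u(x) = E_v(x)$ by Theorem~\ref{thm:pairs}, and both statements hold by Lemma~\ref{lem:final}(1).

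Conversely, assume both statements. To apply Theorem~\ref{thm:pairs}(3), it remains to show that $\tau_v(x) \in O_u(x)$ whenever $\tau_v(x)$ is essential. By (i), $x \in \supp(u)$. Lemma~\ref{lem:dominate}, applied to $\tau_u(x)$ and the weight counting occurrences of $x$, gives $(b,t) \in E_u(x)$ with $b_x \geq |u|_x = |v|_x$. This pair lies in $O_v(x)$, so it comes either from the last trunk edge of $\Gamma(v)$ labelled $x$, or from a bracket of $\suff_v(x)$ involving $x$. Lemma~\ref{lem:final}(2) excludes the latter. Hence $\tau_v(x) = (b,t) \in O_u(x)$.
\end{proof}

\subsection{Monoid identities}

For words there are no brackets, so only (i) and (iib) remain.

\begin{corollary}[\cite{AH}]
For $u,v \in \fm(\Sigma)$, the monoid $\flad(a)$ satisfies $u \approx v$ if and only if $c(u) = c(v)$ and $c(\suff_u(x)) = c(\suff_v(x))$ for every letter $x$ of $u$.
\end{corollary}

As Aird and Heath observe, these are the identities of the sylvester monoid, which were determined in \cite{CMR}.

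\end{document}
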